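\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}

\title[Counting cycles without an ordering]{Counting cycles without an ordering: A unitary Duncan--Howie inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the signed number of $w$-cycles in a ribbon graph by its negative Euler characteristic, when the permutation that glues the cycles is replaced by an arbitrary unitary matrix. The bound is sharp and only requires the letters of $w$ to have infinite order. The unsigned bound over torsion-free groups, which would imply Levin's conjecture, is not obtained.
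\end{abstract}

\maketitle

\section{Introduction}

Let $w=a_1b_1\cdots a_nb_n$ be a word whose letters are elements of a group $G$. The case to have in mind is a cyclically reduced word in $G=A*B$. Take $k_+$ oriented circles reading $w$ and $k_-$ oriented circles reading $w^{-1}$, and put $k=k_++k_-$ and $d=nk$. Each circle has $2n$ \emph{corners}, which carry the letters, separated by $2n$ unlabeled edges. Let $\cA$ be the set of corners carrying some $a_i^{\pm1}$ and let $\cB$ be the set of corners carrying some $b_i^{\pm1}$. Moving to the next corner gives bijections $p:\cA\to\cB$ and $q:\cB\to\cA$, which we regard as matrices.

A permutation $W$ of $\cA$ determines a ribbon graph: for each $c\in\cA$, glue the edge leaving $c$ to the edge entering $W(c)$, reversing orientation. This graph has $d$ edges. Its vertices are the cycles of $W$ and of $pW^{-1}q$, and each is labeled by the product of the letters at its corners.

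A \emph{unitary gluing} is any unitary matrix $W$ on $\C^\cA$. We then write $W'=pW^*q$. Let $g\in G$ act on $\ell^2(G)$ by $\delta_h\mapsto\delta_{hg}$, and let $\ba$ and $\bb$ be the diagonal operators on $\ell^2(G)^\cA$ and $\ell^2(G)^\cB$ whose entries are the letters. The \emph{Euler characteristic} of $W$ is
\[
\chi(W)=\dim\ker(1-W\ba)+\dim\ker(1-W'\bb)-d,
\]
where $\dim$ is von Neumann dimension. When $W$ is a permutation and $G$ is torsion-free, $\chi(W)$ is the number of trivially labeled vertices minus the number of edges.

Our main result is:

\begin{thm}\label{thm:main}
Suppose that every letter of $w$ has infinite order. Then every unitary gluing $W$ satisfies
\[
|k_+-k_-|\ \le\ -\chi(W).
\]
\end{thm}

We deduce this in Section~\ref{sec:count} from Theorem~\ref{thm:phase}, which constrains the whole spectra of $W\ba$ and $W'\bb$.

For permutations, Theorem~\ref{thm:main} is known. It is the combinatorial content of the lower bound $\frac12$ for stable commutator length in free products, proved by Duncan and Howie for locally indicable factors \cite{DH}, and by Chen and by Ivanov and Klyachko for torsion-free factors \cite{Chen,IK}. The new point is the passage to all unitary matrices, where there are no longer vertices to count. Example~\ref{ex:rotation} exhibits a continuous family of extremal gluings with operator letters.

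The motivation is to remove orderability from the $w$-cycles theorem of Helfer and Wise \cite{HW} and of Louder and Wilton \cite{LW}. That theorem counts cycles without signs, and its extension to free products of torsion-free groups would imply Levin's conjecture on equations over torsion-free groups \cite{Levin}. We fall short of this goal, since Theorem~\ref{thm:main} counts cycles with signs. The idea of mixing the cells of a diagram by a unitary matrix, and of measuring the result by a spectral phase, comes from the recent proofs of the Kervaire and Howie conjectures \cite{OAI1,OAI2}. Those proofs require a nonsingularity hypothesis on exponent sums and make no use of the orders of the letters. Our contribution is a way to use the orders within that method.

Section~\ref{sec:defs} defines the phase. Section~\ref{sec:duality} proves a duality between triangular and strictly triangular contractions, which is the main step. Section~\ref{sec:torsion} treats letters of finite order. Section~\ref{sec:levin} shows that hypotheses on the individual letters cannot give the unsigned count.

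\section{Definitions}\label{sec:defs}

\subsection{Haar letters}
Let $\cN$ be a von Neumann algebra with a faithful normal tracial state $\tau$. We give $M_d(\cN)$ the trace $\Tr$ with $\Tr(1)=d$. The dimension of a kernel is the trace of the projection onto it. The word \emph{matrix} will always mean an element of $M_d(\C)\subset M_d(\cN)$.

A unitary $x\in\cN$ is \emph{Haar} if $\tau(x^j)=0$ for all $j\neq0$. An element of infinite order in a group is Haar in the group von Neumann algebra. The definitions of $\ba$, $\bb$ and $\chi(W)$ make sense whenever the letters of $w$ are unitaries of $\cN$, and we work in that generality.

\subsection{Phase}
An operator $X$ is a \emph{strict contraction} if $\|X\|<1$. An operator $F$ is \emph{accretive} if $\re F=\frac12(F+F^*)$ is positive and invertible.

\begin{defn}[Phase]
For an accretive $F\in M_d(\cN)$ put $\Arg F=\im\Tr\log F$, using the principal logarithm. The \emph{phase} of a strict contraction $X$ is
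\[
\alpha(X)=-\Arg(1-X)=\im\sum_{j\ge1}\frac{\Tr(X^j)}{j}.
\]
\end{defn}

The series shows that nilpotent strict contractions have phase $0$, and that $\alpha(XY)=\alpha(YX)$ when both products are strict contractions. Along a smooth path of accretive operators we have the standard formula \cite{FK}
\begin{equation}\label{eq:derivative}
\frac{d}{ds}\Tr\log F_s=\Tr\Big(F_s^{-1}\frac{dF_s}{ds}\Big).
\end{equation}

\begin{lem}\label{lem:arg}
\begin{enumerate}
\item\label{arg:total} If $F\in M_d(\cN)$ is accretive then $|\Arg F|\le\frac\pi2d$.
\item\label{arg:minor} If $F$ is an accretive matrix and $E$ is the principal submatrix obtained by deleting $m$ indices, then $|\Arg F-\Arg E|\le\frac\pi2m$.
\end{enumerate}
\end{lem}

\begin{proof}
The operator $Z=(F-1)(F+1)^{-1}$ is a strict contraction, and $\log F=f(Z)$ where $f(z)=\log\frac{1+z}{1-z}$. For $\|Z\|<r<1$, comparing power series gives
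\[
f(Z)=\frac1{2\pi}\int_0^{2\pi}f(re^{it})\,\re\big[(re^{it}+Z)(re^{it}-Z)^{-1}\big]\,dt.
\]
The operator-valued kernel is positive with mean $1$, and $|\im f|\le\frac\pi2$. This proves \eqref{arg:total}.

For \eqref{arg:minor}, let $F_s=1-s+sF$ for $0\le s\le 1$. Let $E_s$ be the corresponding submatrix and let $H_s$ be its $m\times m$ Schur complement. Inverses and principal submatrices of accretive matrices are accretive. As $H_s^{-1}$ is a principal submatrix of $F_s^{-1}$, we see that $H_s$ is accretive. We have $\det F_s=\det E_s\det H_s$, so $\Arg F_s=\Arg E_s+\Arg H_s$ by continuity from $s=0$. Now apply \eqref{arg:total} to $H_1$.
\end{proof}

The next lemma is a case of the bound on the K\"ahler area of a triangle in a bounded symmetric domain \cite{DT}. It plays the role of the phase subadditivity of \cite{OAI1}.

\begin{lem}\label{lem:triangle}
Let $X,Y\in M_d(\cN)$ be strict contractions. Then
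\[
F(X,Y):=(1-X)^{-1}+(1-Y)^{-1}-1=(1-X)^{-1}(1-XY)(1-Y)^{-1}
\]
is accretive, and $\Arg F(X,Y)=\alpha(X)+\alpha(Y)-\alpha(XY)$.
\end{lem}

\begin{proof}
The two expressions agree, as one sees on multiplying by $1-X$ on the left and by $1-Y$ on the right. We have
\[
2\re\big[(1-X)^{-1}\big]-1=(1-X)^{-1}(1-XX^*)(1-X^*)^{-1},
\]
which is positive and invertible, and likewise for $Y$. Hence $F(X,Y)$ is accretive. By \eqref{eq:derivative} and the product formula for $F$, the functions $\Arg F(sX,sY)$ and $\alpha(sX)+\alpha(sY)-\alpha(s^2XY)$ have the same derivative on $[0,1]$. Both vanish at $s=0$.
\end{proof}

\subsection{Levels}
Suppose that each of the $d$ coordinates has an integer \emph{level}. A matrix $T$ is \emph{descending} if $T_{c'c}=0$ whenever $c'$ has greater level than $c$. It is \emph{strictly descending} if also $T_{c'c}=0$ whenever the two levels are equal. The descending matrices form an algebra, in which the strictly descending matrices form a nilpotent ideal.

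We give the corners $a_i$ and $b_i$ of the circles reading $w$ the level $2i-1$. We give the corners $a_i^{-1}$ and $b_i^{-1}$ of the circles reading $w^{-1}$ the level $2i$. Thus $\ba$ and $\bb$ are constant on each level. Throughout, these names for corners refer to positions in the word, regardless of equalities among the letters.

\section{Descending contractions}\label{sec:duality}

For a permutation, a vertex with trivial label must visit two different levels, because the letters have infinite order. So the number of such vertices is at most the number of corners whose level is raised by the permutation. For a unitary $W$, the substitute for this number is $\frac2\pi\sup\alpha(WS)$, taken over strictly descending strict contractions $S$. The following duality makes the substitute work.

\begin{thm}\label{thm:duality}
Let $W$ be a $d\times d$ unitary matrix, with any assignment of levels. For each $\theta\in(0,\frac\pi2)$ there are strict contractions $T,S\in M_d(\C)$, with $T$ descending and $S$ strictly descending, such that
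\[
\alpha(TW^*)+\alpha(WS)=\theta d.
\]
\end{thm}

\begin{proof}
Choose $\epsilon>0$ with $\tan\theta=\frac1{2\epsilon}$. On the descending strict contractions consider
\[
\Phi(T)=\alpha(TW^*)+\epsilon\log\det(1-T^*T).
\]
The second term is the entropy familiar from contractive completion problems, as in \cite{DG}. It tends to $-\infty$ as $\|T\|\to1$, and the first term is bounded. So $\Phi$ attains a maximum, say at $T$. Put
\[
K=(W-T)^{-1},\qquad D=1-T^*T,\qquad P=(1-TT^*)^{-1},\qquad C=D^{-1}T^*=T^*P.
\]
Note that $1+TC=P$.

The derivative of $\Phi$ at $T$ in a descending direction $H$ is
\[
\im\Tr(KH)-2\epsilon\re\Tr(CH)=\im\Tr\big((K-2i\epsilon C)H\big).
\]
This vanishes for both $H$ and $iH$, so $\Tr((K-2i\epsilon C)H)=0$ for every descending $H$. Equivalently, $K-2i\epsilon C$ is strictly descending. Let $\lambda=(1-2i\epsilon)^{-1}$, so that $|\lambda|<1$, and define
\[
L=\lambda(K-2i\epsilon C)=\lambda K+(1-\lambda)C,\qquad S=L(1+TL)^{-1}.
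\]
Since $TL$ is strictly descending, $1+TL$ has a descending inverse, and $S$ is strictly descending.

We check that $S$ is a strict contraction. Completing the square gives, for every matrix $M$,
\[
Q(M):=(1+TM)^*(1+TM)-M^*M=P-(M-C)^*D(M-C).
\]
Since $1+TK=WK$ and $W$ is unitary, $Q(K)=0$. Since $L-C=\lambda(K-C)$, it follows that $Q(L)=(1-|\lambda|^2)P$, which is positive definite. But $Q(L)=(1+TL)^*(1-S^*S)(1+TL)$, so $\|S\|<1$.

It remains to compute the phases. We have $1-TS=(1+TL)^{-1}$ and
\[
(1-WS)(1+TL)=1-K^{-1}L=(1-\lambda)(1-K^{-1}C)=(1-\lambda)(1-WT^*)P.
\]
Therefore
\begin{align*}
F(TW^*,WS)&=(1-TW^*)^{-1}(1-TS)(1-WS)^{-1}\\
&=\frac1{1-\lambda}\,(1-TW^*)^{-1}(1-TT^*)(1-WT^*)^{-1}.
\end{align*}
This is a positive definite matrix times the scalar $\frac1{1-\lambda}=1+\frac i{2\epsilon}$, whose argument is $\theta$. Hence $\Arg F(TW^*,WS)=\theta d$. As $TS$ is nilpotent, Lemma~\ref{lem:triangle} completes the proof.
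\end{proof}

\begin{cor}\label{cor:domination}
Let $W$ be a unitary matrix. Let $\mathbf x\in M_d(\cN)$ be diagonal and constant on each level, with Haar entries. For each $\eta>0$ there is a strictly descending strict contraction $S\in M_d(\C)$ such that
\[
\alpha(zW\mathbf x)\le\alpha(WS)+\eta\qquad\text{for all $z\in\C$ with }|z|<1.
\]
\end{cor}

\begin{proof}
Take $T$ and $S$ from Theorem~\ref{thm:duality} with $\theta d\ge\frac\pi2d-\eta$. Lemma~\ref{lem:triangle} and Lemma~\ref{lem:arg}.\eqref{arg:total}, applied to $TW^*$ and $zW\mathbf x$, give
\[
\alpha(TW^*)+\alpha(zW\mathbf x)-\alpha(zT\mathbf x)\le\tfrac\pi2d\le\alpha(TW^*)+\alpha(WS)+\eta.
\]
Let $T_m$ be the diagonal block of $T$ at level $m$, and let $x_m$ be the entry of $\mathbf x$ at that level. Since $T\mathbf x$ is block triangular,
\begin{equation}\label{eq:blocks}
\alpha(zT\mathbf x)=\im\sum_m\sum_{j\ge1}\frac{z^j}{j}\Tr(T_m^j)\,\tau(x_m^j).
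\end{equation}
Every term vanishes because $x_m$ is Haar.
\end{proof}

\section{Counting $w$-cycles with signs}\label{sec:count}

\begin{thm}\label{thm:phase}
Suppose that every letter of $w$ is a Haar unitary. Then for every unitary gluing $W$ and all $|z|,|z'|<1$,
\[
\big|\alpha(zW\ba)+\alpha(z'W'\bb)\big|\ \le\ \frac\pi2\big(d-|k_+-k_-|\big).
\]
\end{thm}

\begin{proof}
Conjugating $W$, $z$ and $z'$, and passing to the complex conjugate algebra of $\cN$, changes the sign of both phases. Replacing $w$ by the cyclic permutation $a_n^{-1}b_{n-1}^{-1}\cdots a_1^{-1}b_n^{-1}$ of $w^{-1}$ exchanges $k_+$ and $k_-$, and does not change $p$, $q$, $\ba$ or $\bb$. So it suffices to bound the sum of the phases above by $\frac\pi2(d-k_++k_-)$. By Corollary~\ref{cor:domination}, it suffices in turn to prove
\begin{equation}\label{eq:matrix}
\alpha(WS)+\alpha(W'S')\le\tfrac\pi2(d-k_++k_-)
\end{equation}
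for all strictly descending strict contractions $S$ on $\C^\cA$ and $S'$ on $\C^\cB$.

Let $\cA_+$ be the set of the $k_+$ corners $a_1$, and let $\cA_-$ be the set of the $k_-$ corners $a_1^{-1}$. Let $R$ be obtained from $qS'p$ by replacing the columns indexed by $\cA_-$ with zero. Then $R$ is a strict contraction. We have $\alpha(W'S')=\alpha(W^*qS'p)$, while $\alpha(W^*R)$ is the phase of the principal submatrix of $W^*qS'p$ on $\cA-\cA_-$. By Lemma~\ref{lem:arg}.\eqref{arg:minor},
\begin{equation}\label{eq:negative}
\alpha(W'S')\le\alpha(RW^*)+\tfrac\pi2k_-.
\end{equation}

We claim that $R$ is descending and that its rows indexed by $\cA_+$ are zero. Let $c\in\cA-\cA_-$ be a corner $a_i^{\pm1}$. Then $p(c)$ is a corner $b_i$, or a corner $b_{i-1}^{-1}$ with $i\ge2$. In either case, every corner of $\cB$ with lower level than $p(c)$ is a corner $b_j^{\pm1}$ with $j<i$. Its image under $q$ is a corner $a_{j+1}$ or $a_j^{-1}$. This has level at most $2i-1$, and it is not in $\cA_+$ since $j<n$. The claim follows.

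Put $X=RW^*$ and $Y=WS$. Then $XY=RS$ is strictly descending, so $\alpha(XY)=0$. The rows of $X$ indexed by $\cA_+$ are zero. The columns of $Y$ indexed by $\cA_+$ are zero, since these corners have the lowest level. Hence the principal submatrices of $(1-X)^{-1}$ and $(1-Y)^{-1}$ on $\cA_+$ are the identity, and so the same holds for $F(X,Y)$. Lemma~\ref{lem:triangle} and Lemma~\ref{lem:arg}.\eqref{arg:minor} now give
\[
\alpha(RW^*)+\alpha(WS)=\Arg F(X,Y)\le\tfrac\pi2(d-k_+).
\]
Together with \eqref{eq:negative}, this proves \eqref{eq:matrix}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove the theorem for arbitrary Haar letters. Let $U\in M_d(\cN)$ be unitary, and let $\mu$ be its spectral measure with respect to $\Tr$. Then $\alpha(zU)=-\int\arg(1-ze^{it})\,d\mu(e^{it})$. Put
\[
\alpha_\pm(U)=\lim_{\delta\to0^+}\ \lim_{r\to1^-}\ \alpha(re^{\pm i\delta}U).
\]
In these limits $-\arg(1-ze^{it})$ converges boundedly to $\frac12(\pi-t)$ for $0<t<2\pi$, and to $\pm\frac\pi2$ for $t=0$. Thus $\alpha_+(U)-\alpha_-(U)=\pi\dim\ker(1-U)$. Applying Theorem~\ref{thm:phase} once for each sign, we obtain
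\[
\dim\ker(1-W\ba)+\dim\ker(1-W'\bb)\le d-|k_+-k_-|.\qedhere
\]
\end{proof}

Equality holds for $w=aba^{-1}b^{-1}$ when $k_+=1$, $k_-=0$ and $W$ is the transposition. With Haar letters there are many more cases of equality.

\begin{exmp}\label{ex:rotation}
Let $n=2$, $k_+=1$ and $k_-=0$, and let $W$ be the rotation through $\theta\in(0,\frac\pi2)$. For scalars $x,y$ of modulus one, $1-W\diag(x,y)$ has a one-dimensional kernel when
\[
y=\varphi(x):=\frac{x\cos\theta-1}{x-\cos\theta}.
\]
The map $\varphi$ is an involution of the circle. It exchanges the arc $I=\{e^{it}:|t|<\theta\}$ with the opposite arc, and $|\varphi'|\ge1$ on $I$. Push normalized Lebesgue measure, restricted to $I$, forward by $x\mapsto(x,\varphi(x))$ and by $x\mapsto(\varphi(x),x)$, and add the results. This gives a measure of mass $2\theta/\pi$ on the graph of $\varphi$ whose marginals are at most Lebesgue measure. It can therefore be increased to a probability measure on the torus with uniform marginals. Taking $a_1,a_2$ to be the coordinate functions, we get Haar letters with $\dim\ker(1-W\ba)\ge2\theta/\pi$.

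The matrix $W'$ is the rotation through $\frac\pi2-\theta$ times $\diag(1,-1)$. The same construction gives Haar letters $b_1,b_2$ with $\dim\ker(1-W'\bb)\ge1-2\theta/\pi$. Working on the product of the two probability spaces, we find that $\chi(W)=-1$ for every $\theta$.
\end{exmp}

\section{Letters of finite order}\label{sec:torsion}

The Haar hypothesis was used only in \eqref{eq:blocks}, so torsion contributes an explicit error. Write $|g|$ for the order of a group element $g$, and let $1/\infty=0$.

\begin{thm}\label{thm:torsion}
Let the letters of $w$ lie in an arbitrary group. Then every unitary gluing satisfies
\[
|k_+-k_-|\ \le\ -\chi(W)+k\sum_{i=1}^n\Big(\frac1{|a_i|}+\frac1{|b_i|}\Big).
\]
\end{thm}

\begin{proof}
Suppose that level $m$ has $d_m$ corners and that its letter has finite order $N$. Then $\tau(x_m^j)$ is $1$ if $N$ divides $j$ and $0$ otherwise. This level therefore contributes $\frac1N\alpha(z^NT_m^N)$ to \eqref{eq:blocks}, which is at most $\frac{\pi d_m}{2N}$ by Lemma~\ref{lem:arg}.\eqref{arg:total}. The levels $2i-1$ and $2i$ together contain $k$ corners of $\cA$ and $k$ corners of $\cB$. Hence the bound in Theorem~\ref{thm:phase} increases by $\frac\pi2k\sum_i(1/|a_i|+1/|b_i|)$, and we conclude as in the proof of Theorem~\ref{thm:main}.
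\end{proof}

Equality holds in Theorem~\ref{thm:torsion} for $w=ab$ with $k_+=1$, $k_-=0$ and $W=1$, whatever the orders of $a$ and $b$.

\section{Connection to Levin's conjecture}\label{sec:levin}

Let $w$ be cyclically reduced in $A*B$. Call a permutation gluing \emph{reduced} if it never joins an edge of a circle reading $w$ to the corresponding edge of a circle reading $w^{-1}$. The analogue for ribbon graphs of the inequality in \cite{HW,LW} is
\begin{equation}\label{eq:unsigned}
k_++k_-\le-\chi(W)\qquad\text{for reduced $W$, when $w$ is not a proper power.}
\end{equation}
If $A$ fails to embed in $(A*B)/\langle\!\langle w\rangle\!\rangle$, then a minimal picture provides a connected planar reduced gluing with exactly one nontrivially labeled vertex. For torsion-free factors this gluing has $\chi(W)=1-k$, in violation of \eqref{eq:unsigned}. This is the standard route from surface inequalities to the Freiheitssatz, and so to Levin's conjecture. See \cite{CL} for the left-orderable case.

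We do not know whether \eqref{eq:unsigned} holds for all torsion-free $A$ and $B$. The familiar dihedral picture shows that the hypothesis of Theorem~\ref{thm:main} is too weak for it.

\begin{exmp}
Let $A=\Z\times\Z/2$ with $a_1=(1,0)$ and $a_2=(1,1)$, let $B=\langle b\rangle\cong\Z$, and let $w=a_1ba_2b$. Take circles $P_1,P_2$ reading $w$ and $N_1,N_2$ reading $w^{-1}$. The two $\cA$-corners cut each circle into two arcs, which we call its first and second arc according to the occurrence of $b$ in $w$ that they contain. With indices modulo $2$, glue the first arc of $P_i$ to the second arc of $N_i$, and the second arc of $P_i$ to the first arc of $N_{i+1}$. This gluing is reduced. It has $8$ edges, four vertices labeled $bb^{-1}$, and two vertices labeled $(a_1a_2^{-1})^{\pm2}=1$. So $-\chi(W)=2$, while $k_++k_-=4$.
\end{exmp}

One might still hope to solve every equation in a tracial algebra while keeping its letters Haar. This also fails.

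\begin{prop}
There are commuting Haar unitaries $a_1,a_2$ such that, in every tracial von Neumann algebra containing them with the same joint distribution, no Haar unitary $b$ makes $a_1ba_2b$ a scalar.
\end{prop}

\begin{proof}
Write $e(t)=e^{2\pi it}$. On $\Z/5\times[0,1)$, with the uniform measure, let
\[
a_1(j,x)=e\Big(\frac{j+x}5\Big),\qquad a_2(j,x)=e\Big(\frac{4j+2x}5\Big).
\]
Both are Haar. The function $g=a_2a_1^{-1}=e(\frac{3j+x}5)$ is injective, so $a_1$ is a Borel function of $g$.

Suppose that $b$ is unitary and that $a_1ba_2b=\lambda$ is a scalar. With $u=a_1b$ this reads $ugu=\lambda$, so $g=\lambda u^{-2}$ commutes with $u$. Hence $u$ commutes with $a_1$ and $a_2$, and so does $b$. Thus $b^{-2}=\lambda^{-1}a_1a_2$. But $\tau(a_1a_2)=\int_0^1e(\frac{3x}5)\,dx\neq0$, so $b$ is not Haar.
\end{proof}

A proof of \eqref{eq:unsigned} for torsion-free groups must therefore use the orders of products of letters, and not only the orders of the letters themselves.

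\end{document}
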